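# How Navigable Networks Can Become as Nodes Move and Forget

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chaintreau, Fraigniaud and Lebhar proved that their move-and-forget process makes the lattice $\mathbb Z^k$ navigable: greedy routing at distance $d$ takes $O(\ln^{2+\epsilon}d)$ expected steps. We determine the routing time of this process up to a constant factor, for every forgetting function and every source and target. We deduce that a nondecreasing bound $g(d)$ can be achieved if and only if $\sum_d \ln d/(d\,g(d))$ converges. We then compare the process with networks whose links are designed at will. For $k\ge2$, no isotropic link distribution is faster by more than a constant factor. For arbitrary translation-invariant distributions, in any dimension, we prove the same obstruction up to a factor $\ln\ln\ln d$. In particular, the bound $O(\ln^2 d\,(\ln\ln d)^\gamma)$ is achieved by move-and-forget for every $\gamma>1$, and by no translation-invariant distribution for $\gamma\le1$.

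**Keywords:** Small world phenomenon, dynamical process, greedy routing, lower bounds, random walks.

# 1 Introduction

In Kleinberg's model of the small world phenomenon [11], every node of a grid receives one random long-range link, and a message is forwarded greedily, that is, to the known contact closest to the target. On a grid of side $N$, the $k$-harmonic link distribution gives routes of expected length $O(\ln^2N)$. This distribution depends on $N$ through its normalization, and it does not exist on the infinite lattice. There, one fixed distribution has to serve all distances at once.

## 1.1 Navigability as an emerging property

Chaintreau, Fraigniaud and Lebhar [2] showed that such a distribution can arise from local dynamics. In their *move-and-forget* process, or M&F, the head of each link performs a random walk, and the link is forgotten with a probability $\phi(a)$ that depends on its age $a$. For a specific function $\phi(a)\sim1/a$ with a parameter $\epsilon>0$, they bound the stationary link distribution within a factor $\ln^{k/2}d$. They also prove that greedy routing at distance $d$ takes $O(\ln^{2+\epsilon}d)$ expected steps.

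This raises two questions. What is the best routing time that moving and forgetting can produce? And could a designer, free to choose the link distribution, do better?

## 1.2 Our results

We first give an asymptotic equivalent for the link distribution (Theorem 1), and a formula for the routing time under any forgetting function (Theorem 2). The formula shows that the bound of [2] is tight for the function used there, but that this function is not the best one. The first question is then answered completely (Theorem 3): for a nondecreasing function $g$, M&F can route in $O(g(d))$ expected steps if and only if
$$\sum_{d\ge2}\frac{\ln d}{d\,g(d)}<\infty. \tag{1}$$
Moreover, every achievable bound is achieved with $\phi(a)\sim1/a$.

For the second question, we prove that (1) is also necessary for all isotropic distributions when $k\ge2$. Our main technical result (Theorem 4) treats *all* translation-invariant distributions. It shows that (1) remains necessary once $g(d)$ is multiplied by $\ln\ln\ln d$. This is enough to determine the best exponent of $\ln\ln d$ (see Table 1). We do not know whether the factor $\ln\ln\ln d$ can be removed.

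| | Achieved by M&F | Cannot be achieved |
|---|---|---|
| Chaintreau et al. [2] | $O(\ln^{2+\epsilon}d)$ | |
| Dietzfelbinger and Woelfel [6] | | $o(\ln^2d)$, isotropic links |
| This paper | $O(\ln^2d\,(\ln\ln d)^{1+\epsilon})$ | $O(\ln^2d\,\ln\ln d)$, any translation-invariant links |

Table 1: Greedy routing at distance $d$ in $\mathbb Z^k$.

## 1.3 Related works

Other rewiring processes were proposed in [3, 16], and static augmentations of infinite graphs were studied in [7]. Gadea Harder et al. [9] obtained a bound of order $\ln^2d\,(\ln\ln d)^{1+\epsilon}$ for an evolutionary algorithm on the integer lattice, with a hand-made step distribution. Our upper bounds allocate probability among scales in the same spirit.

Kleinberg's analysis is tight for his distribution [12]. In dimension one, Aspnes, Diamadi and Shah [1] proved a nearly tight lower bound for general distributions, and $\Omega(\ln^2N)$ was obtained in [4, 5]. From [1, 4] we borrow the use of a random source, and from [4] the summation of waiting times over scales. In higher dimension, Dietzfelbinger and Woelfel [6] proved $\Omega(\ln^2d)$ for isotropic distributions and left the non-isotropic case open. Theorem 4 settles that case up to a factor $\ln\ln\ln d$. None of these earlier lower bounds excludes $O(\ln^2d)$ on the infinite lattice.

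The proof of Theorem 4 adapts a counting argument of Goemans (see [10, 15]), by which a geometrically decreasing sequence of subset sums of $m$ reals has length $O(m\ln m)$. It also uses the random time change representation of Markov chains [8], in the manner of soft local times [14], and the dyadic factorization of boxes known from discrepancy theory [13].

# 2 The Move-and-Forget Process

Throughout, $|x|$ is the $\ell_1$ norm. Unless stated otherwise, positive constants $c,C$ and implicit constants depend only on $k$.

## 2.1 Augmented lattices and greedy routing

Let $\mu$ be a probability distribution on $\mathbb Z^k$. Each node $u$ receives the long-range contact $u+\xi_u$, where the $\xi_u$ are independent with law $\mu$. We call $\mu$ *isotropic* if $\mu(\xi)$ depends only on $|\xi|$.

We place the target at $0$. At node $x$, greedy routing uses the long-range link if it belongs to
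$$S(x)=\{\xi:|x+\xi|\le|x|-2\}.$$
Otherwise it moves to any lattice neighbor closer to $0$. (Preferring the link in case of a tie replaces $-2$ by $-1$, and changes nothing below.) No node is visited twice, so the links met along the route are independent samples of $\mu$.

Let $T_\mu(x)$ be the expected number of steps from $x$, and let $D_\mu(d)=\max_{|x|\le d}T_\mu(x)$.

## 2.2 Process description

Let $X(a)$ be the walk on $\mathbb Z^k$ whose coordinates are independent simple random walks started at $0$. In M&F, the head of each link moves as an independent copy of $X$. On reaching age $a\ge1$, the link is forgotten with probability $\phi(a)$, and it then restarts from its tail with age $0$.

We always assume that $\sum_a\prod_{i\le a}(1-\phi(i))$ is finite. At the stationary regime, the links are independent, and the age and the displacement of a link have the laws
$$p(a)\propto\prod_{i=1}^a(1-\phi(i)),\qquad f(x)=\sum_{a\ge0}p(a)\Pr\{X(a)=x\}$$
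(see [2, Lemmas 1 and 3]). The process converges to this regime when the age chain is aperiodic, as it is in our constructions. Conversely, every positive decreasing distribution $p$ is obtained by setting $\phi(a)=1-p(a)/p(a-1)$.

We call $\phi$ *harmonic* if $\phi<1$ and $a\phi(a)\to1$. Taking logarithms in the product, we then get $p(b)/p(a)\sim a/b$ as $a\to\infty$, uniformly when $b/a$ stays in a compact subset of $(0,\infty)$. We also get
$$p(b)/p(a)\le C_\phi\max\{(a/b)^{3/4},(a/b)^{5/4}\}\qquad(a,b\ge1).\tag{2}$$

We use standard facts on one coordinate of the walk. For $a\ge1$ and $y\equiv a \pmod 2$, the probability $\Pr\{X_1(a)=y\}$ is nonincreasing in $|y|$, and
$$\Pr\{X_1(a)=y\}\le Ca^{-1/2}e^{-cy^2/a},\qquad \Pr\{X_1(a)=y\}\ge ca^{-1/2}\ \text{ if }|y|\le\sqrt a.\tag{3}$$
As $a\to\infty$, it is equivalent to $\sqrt{2/(\pi a)}\,e^{-y^2/2a}$, uniformly for bounded $y/\sqrt a$.

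# 3 Analysis of the Process

All coordinates of $X(a)$ have the parity of $a$. Thus $f(x)=0$ unless the coordinates of $x$ have a common parity, and Theorem 1 of [2] has to be read with this restriction. The next result closes the gap between its two bounds (see proof in Appendix A).

**Theorem 1** *Let $\phi$ be harmonic. As $R=\|x\|_2\to\infty$ along points whose coordinates have a common parity,*
$$f(x)\sim 2^{k-1}\pi^{-k/2}\,\Gamma(k/2)\,R^{2-k}\,p(R^2).$$

For the function of [2], $p(a)$ is proportional to $1/(a\ln^{1+\epsilon}a)$ for $a\ge3$. So $f(x)$ is equivalent to a constant times $R^{-k}\ln^{-1-\epsilon}R$.

We now turn to routing. Define the nondecreasing function
$$w(r)=1+\sum_{a\ge1}p(a)\min\{\sqrt a,\ r^{k+1}a^{-k/2}\}.$$

**Theorem 2** *For every forgetting function and every $x$ with $|x|=d\ge1$,*
$$T_f(x)=\Theta\Big(\sum_{r=1}^d\frac1{w(r)}\Big),$$
*with constants depending only on $k$.*

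To prove the theorem, we show that $w(r)$ is the speed of the message at distance $r$, and that the message is likely to visit each scale. For $\xi$ of law $\mu$, let
$$v_\mu(r)=1+\mathbb E\big[\,|\xi|\,\mathbf 1\{|\xi|\le2r\}\big].$$
A link longer than $2r$ is never used within distance $r$ of the target. Hence $v_\mu(r)$ bounds the expected progress of any step taken there. The next two lemmas are proved in Appendices B and C.

**Lemma 1** *Under $f$, the expected progress of a step from distance $r\ge1$ is at least $c\,w(r)$. Moreover, $v_f(r)\le C\,w(r)$.*

**Definition 1** *The law $\mu$ is* regular *if, for every integer $r\ge1$ and every $y$ with $|y|>8kr$,*
$$\Pr\{|y+\xi|\le r\}\le\Pr\{r<|y+\xi|\le7r\}.$$

**Lemma 2** *The law $f$ is regular for every forgetting function. If $k\ge2$, every isotropic law is regular.*

**Lemma 3** *If $\mu$ is regular, then $T_\mu(x)\ge c\sum_{j\ge0:\,2^j<|x|}2^j/v_\mu(8k2^j)$.*

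*Proof.* Fix $r=2^j<|x|$, and consider the first node of the route with norm at most $8kr$. From a node $y$ with $|y|>8kr$, the ball of radius $r$ can only be reached through a link. Also, a link that leads to norm at most $7r$ is always used. Summing the inequality of Definition 1 over the steps taken outside the ball of radius $8kr$, we see that this first node has norm greater than $r$ with probability at least $1/2$.

In that case the message must progress by at least $r/2$ before it reaches norm at most $r/2$. By optional stopping, it takes at least $r/(2v_\mu(8kr))$ expected steps from nodes with $r/2<|y|\le8kr$. Each node lies in $O(1)$ of these annuli, so we may sum over $j$. ∎

*Proof of Theorem 2.* Let $\Phi(d)=\sum_{r\le d}1/w(r)$. Since $w$ is nondecreasing, a progress of $\Delta$ from distance $r$ decreases $\Phi$ by at least $\Delta/w(r)$. By Lemma 1, each step decreases $\Phi$ by at least $c$ in expectation, so $T_f(x)\le\Phi(d)/c$.

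The lower bound is trivial for $d=1$. For $d\ge2$, we have $\Phi(d)\le2\sum_{2^j<d}2^j/w(2^j)$, and $v_f(8kr)\le Cw(8kr)\le C(8k)^{k+1}w(r)$. Lemmas 2 and 3 complete the proof. ∎

Since $p$ is nonincreasing, the ages in $[r^2/2,r^2]$ give
$$w(r)\ge c\,r^3p(r^2).\tag{4}$$
For harmonic $\phi$, Eq. (2) gives the reverse inequality, with a constant depending on $\phi$. Here are three examples; in the first two, the constants depend on $\phi$.

- The function of [2] gives $\Theta(\ln^{2+\epsilon}d)$.
- Taking $p(a)\propto1/(a\ln a\,(\ln\ln a)^{1+\epsilon})$ for large $a$ gives $\Theta(\ln^2d\,(\ln\ln d)^{1+\epsilon})$.
- Taking $\phi(a)=1/(a+1)$ for $a\le N^2$, and $\phi(N^2+1)=1$, gives $O(\ln N\ln d)$ for $2\le d\le N$. So Kleinberg's bound is recovered when the range of distances is known in advance.

# 4 Optimality of the Process

## 4.1 The achievable routing times

**Theorem 3** *Let $g$ be positive and nondecreasing on the integers $d\ge2$.*

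*(a) If (1) holds, then $D_f(d)=O(g(d))$ for some harmonic forgetting function.*

*(b) If (1) fails, then $D_\mu(d)$ is not $O(g(d))$ for any regular $\mu$. In particular, no forgetting function achieves this bound.*

*(c) For every regular $\mu$, and so for every isotropic $\mu$ when $k\ge2$, there is a harmonic forgetting function such that $D_f(d)\le C\,D_\mu(d)$ for all $d\ge2$.*

*In (a) and (b), the implicit constant may depend on $g$ and $\mu$.*

*Proof.* Let $g_i=g(2^{2^i})$ and $\Sigma(g)=\sum_{i\ge0}4^i/g_i$. The sum of $\ln d/d$ over $2^{2^i}\le d<2^{2^{i+1}}$ is $\Theta(4^i)$. Hence (1) is equivalent to $\Sigma(g)<\infty$.

Assume that $\Sigma(g)<\infty$, and define
$$\psi(y)=\sum_{i\ge0}\frac{2^i}{g_i}\,(1+y/2^i)^{-2},\qquad p(a)=\frac{\psi(\ln(a+1))}{Z\,(a+1)},$$
where $Z$ normalizes $p$. We have $Z\le\psi(0)+\int_0^\infty\psi\le2\Sigma(g)$. Since $-2/(1+y)\le\psi'(y)/\psi(y)<0$, the distribution $p$ is decreasing, and $\phi(a)=1/a+O(1/(a\ln a))$ is harmonic.

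Let $2^{2^i}\le d<2^{2^{i+1}}$ and $r\le d$. Then $\ln(r^2+1)\le2^{i+2}$, so $\psi(\ln(r^2+1))\ge2^i/(25\,g(d))$. By (4), $w(r)\ge c\,r\,2^i/(Z\,g(d))$. Since $\sum_{r\le d}1/r\le3\cdot2^i$, Theorem 2 gives
$$D_f(d)\le C\,\Sigma(g)\,g(d).\tag{5}$$
This proves (a).

Now let $\mu$ be regular, and set $q_j=v_\mu(8k2^j)/2^j$. Then
$$\sum_{j\ge0}q_j=2+\mathbb E\Big[\,|\xi|\sum_{j\ge0:\,16k2^j\ge|\xi|}2^{-j}\Big]\le2+32k.$$
For $n=2^i\ge2$, Lemma 3 and the Cauchy–Schwarz inequality give
$$D_\mu(2^n)\ \ge\ c\sum_{n/2\le j<n}\frac1{q_j}\ \ge\ \frac{c\,n^2}{4\sum_{n/2\le j<n}q_j}.$$
These ranges of $j$ are disjoint, so $\Sigma(D_\mu)\le C$. This proves (b). Applying (5) to $g=D_\mu$ proves (c). ∎

## 4.2 Arbitrary link distributions

The last proof relies on the message visiting most scales, and on each scale needing links of its own length. For a general $\mu$, a link may jump over many scales, and long links may combine into a short move. The next theorem makes no assumption on $\mu$.

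**Theorem 4** *Let $k\ge1$, let $\mu$ be any distribution on $\mathbb Z^k$, and let $\theta_n=\mu\{2^{n/4}<|\xi|\le2k2^n\}$. For $n\ge n_0(k)$ and $x_0$ uniform in $\{0,\dots,2^n-1\}^k$,*
$$\mathbb E\,T_\mu(x_0)\ge c\min\Big\{2^{n/8},\ \frac{n^2}{\theta_n\ln\ln n}\Big\}.\tag{6}$$
*Consequently, $D_\mu(d)\ge c\ln^2d/\ln\ln\ln d$ for $d\ge d_0(k)$, and*
$$\sum_{d\ge20}\frac{\ln d}{d\,D_\mu(d)\,\ln\ln\ln d}<\infty.\tag{7}$$
*In particular, no $\mu$ satisfies $D_\mu(d)=O(\ln^2d\,\ln\ln d)$.*

The first two bounds carry over to the torus of side $N$, for sources within distance $N/8$ of the target. Indeed, such a route is the same as in $\mathbb Z^k$ once each link is represented in $(-N/2,N/2]^k$.

The proof replaces the distance to the target by a *margin*, which measures how close a routing decision was to changing. We first show that the smallest margin seen so far rarely skips a scale. We then show that only few scales can be crossed quickly, because each fast crossing produces a sum of links whose size is of that scale.

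Call a link *relevant* if $2^{n/4}<|\xi|\le2k2^n$. Let $\zeta_1,\zeta_2,\dots$ be independent, with the law $\nu$ of $\xi$ conditioned on being relevant. (If $\theta_n=0$, let $\nu$ be any finitely supported law.) The *reduced walk* is defined by
$$x_t=x_{t-1}+\zeta_t\,\mathbf 1\{\zeta_t\in S(x_{t-1})\}.$$
Let $\mathcal A=\{0,\pm1,\pm2\}^k\setminus\{0\}$ and $\mathcal B=\{0,\pm1\}^k$. Define the margin
$$\delta(x,\zeta)=\min_{\alpha\in\mathcal A,\ \beta\in\mathcal B}|\langle\alpha,x\rangle+\langle\beta,\zeta\rangle|.$$
Write $\delta_t=\delta(x_{t-1},\zeta_t)$, and let $\tau(r)=\inf\{t\ge1:\delta_t\le r\}$. The next two lemmas are proved in Appendix D.

**Lemma 4** *Let $|x-x'|\le\rho$. Then $|\delta(x,\zeta)-\delta(x',\zeta)|\le2\rho$. If $\delta(x,\zeta)>2\rho+2$, then $\zeta\in S(x)$ if and only if $\zeta\in S(x')$.*

**Lemma 5** *Let $x_0$ be as in Theorem 4, let $8k\le r\le2^n$, and let $1/r\le\eta\le1/2$. Then*
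$$\Pr\{\tau(r)<\infty\text{ and }\delta_{\tau(r)}\le\eta r\}\le C_0\eta,$$
*where $C_0$ depends only on $k$.*

Let $R_0,R_1,\dots$ be positive reals with $R_{j+1}\le R_j/2$. A *$j$-relation* is a choice of times $s<t$, and of $\alpha\in\mathcal A$ and $\beta,\beta'\in\mathcal B$, such that
$$V=\langle\alpha,x_{t-1}-x_{s-1}\rangle+\langle\beta',\zeta_t\rangle-\langle\beta,\zeta_s\rangle\quad\text{satisfies}\quad R_{j+1}\le|V|\le R_j/2.\tag{8}$$
We call $j$ *$m$-reachable* if there is a starting point from which the first $m$ steps of the reduced walk contain a $j$-relation with probability at least $1/4$. The following lemma is the core of the argument (see proof in Appendix E).

**Lemma 6** *For every finitely supported $\nu$, every such sequence $(R_j)$, and every $m\ge m_0(k)$, at most $Cm\ln\ln m$ indices are $m$-reachable.*

*Proof of Theorem 4.* Let $\kappa=|\mathcal A|+1$, and fix a power of two $\lambda\ge8$ with $4\kappa C_0/\lambda\le1/4$. Set
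$$r_i=2^n\lambda^{-i},\qquad R_j=r_{j\kappa},\qquad\tau_j=\tau(R_j),\qquad G=\lfloor n/(2\kappa\log_2\lambda)\rfloor.$$
Then $R_G\ge2^{n/2}$, so $\tau^*:=\tau(2^{n/2})\ge\tau_G$. For an integer $m$ to be chosen, call $j<G$ *fast* if
$$\Pr\{\tau_j<\infty\text{ and }\tau_{j+1}\le\tau_j+m\}\ge1/2.$$

*A fast index is $m$-reachable.* Apply Lemma 5 with $\eta=4/\lambda$ to the levels $j\kappa\le i<(j+1)\kappa$. With probability at least $1/4$, we have $\tau_{j+1}\le\tau_j+m<\infty$, and $\delta_{\tau(r_i)}>4r_{i+1}$ at all these levels. On this event, the $\kappa$ times $\tau(r_i)$ with $j\kappa<i\le(j+1)\kappa$ are distinct, and they lie in $(\tau_j,\tau_j+m]$.

At two of these times, say $s=\tau(r_i)<t$, the margin is attained by the same $\alpha$. We have $4r_{i+1}<\delta_s\le r_i$ and $\delta_t\le r_{i+1}$. Subtracting the two linear expressions that attain the margins, we obtain a value $V$ as in (8), because
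$$R_{j+1}\le3r_{i+1}\le|V|\le2r_i\le R_j/2.$$
By the strong Markov property at $\tau_j$, some value of $x_{\tau_j}$ is a suitable starting point.

*The reduced walk is slow.* Take $m=\lfloor c_1n/\ln\ln n\rfloor$, with $c_1$ small. By Lemma 6, at least $G/2$ indices are not fast. Hence the number of $j<G$ for which $\tau_j=\infty$ or $\tau_{j+1}>\tau_j+m$ has expectation at least $G/4$. This number is at most $G$, so it is at least $G/8$ with probability at least $1/8$. Therefore
$$\Pr\{\tau^*\ge M\}\ge1/8,\qquad\text{where }M=mG/8\ge cn^2/\ln\ln n.$$

*Greedy routing follows the reduced walk.* Let $y_0=x_0,y_1,\dots$ be the greedy route, driven by independent links $\xi_1,\xi_2,\dots$. Take for $(\zeta_t)$ the subsequence of relevant links (an independent sequence if $\theta_n=0$). Let $t(q)$ be the number of relevant links among $\xi_1,\dots,\xi_q$. We claim that
$$q\le2^{n/8}\text{ and }t(q)+1<\tau^*\quad\Longrightarrow\quad|y_q-x_{t(q)}|\le q\,2^{n/4}\text{ and }y_q\ne0.$$

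We argue by induction on $q$. A link longer than $2k2^n$ is never used, so a step with an irrelevant link has length at most $2^{n/4}$. A relevant link has margin greater than $2^{n/2}>2\cdot2^{3n/8}+2$. By Lemma 4, it is used by both walks or by neither, so the gap between them grows by at most $1$. Finally, $|x_{t(q)}|\ge\delta_{t(q)+1}>2^{n/2}$, which gives $y_q\ne0$.

Take $q=\lfloor\min\{2^{n/8},M/(32\theta_n)\}\rfloor$. By Markov's inequality, $\Pr\{t(q)\ge M/2\}\le1/16$. So the route has more than $q$ steps with probability at least $1/16$, which proves (6).

Since $\theta_n\le1$, the lower bound on $D_\mu(d)$ follows. For $n=2^i$ large, (6) gives
$$\frac{4^i}{D_\mu(k2^n)\ln i}\le C\big(\theta_n+n^22^{-n/8}\big).$$
For large $i$ we have $2k2^n\le2^{2n}$, so a given link is counted in at most three of the numbers $\theta_{2^i}$. The right-hand side is therefore summable over $i$. Grouping the values of $d$ as in the proof of Theorem 3 yields (7). The last assertion holds because $\sum_d1/(d\ln d\,\ln\ln d\,\ln\ln\ln d)$ diverges. ∎

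The factor $\ln\ln\ln d$ comes only from Lemma 6. A bound $O(m)$ there would extend Theorem 3 to all distributions, and we leave this open.

# APPENDIX

## A Proof of Theorem 1

Only the ages $a\ge1$ that have the parity of the coordinates of $x$ contribute to $f(x)$. Write $a=sR^2$, so that $s$ runs over a grid of mesh $2/R^2$. Uniformly for $s$ in a compact subset of $(0,\infty)$, the local limit theorem gives
$$\frac{p(a)\Pr\{X(a)=x\}}{p(R^2)R^{-k}}\longrightarrow(2/\pi)^{k/2}s^{-1-k/2}e^{-1/(2s)}.$$
By (2) and (3), the left-hand side is always at most $C_\phi\max\{s^{-3/4},s^{-5/4}\}\,s^{-k/2}e^{-c/s}$. This bound is integrable, and it is monotone near $0$ and near $\infty$. Hence the Riemann sums converge, and
$$f(x)\sim p(R^2)R^{-k}\,\frac{R^2}2\,(2/\pi)^{k/2}\int_0^\infty s^{-1-k/2}e^{-1/(2s)}\,ds.$$
The integral equals $2^{k/2}\Gamma(k/2)$. ∎

## B Proof of Lemma 1

Let $|x|=r$. Fix an age $a\ge1$, and let $\rho=\min\{\sqrt a,r\}$. The minimum in the definition of $w(r)$ equals $\rho(\rho/\sqrt a)^k$. Every step progresses by at least $1$. So it suffices to show that, when $\rho\ge8k^2$, the expected progress given the age is at least $c\rho(\rho/\sqrt a)^k$.

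Choose $i$ with $|x_i|\ge r/k$; by symmetry, assume $x_i>0$. Consider the event
$$-\rho/k\le X_i(a)\le-\rho/(2k),\qquad|X_l(a)|\le\rho/(4k^2)\ \text{ for all }l\ne i.$$
Each of these intervals contains at least $c\rho$ integers of the parity of $a$. By (3), the event has probability at least $c(\rho/\sqrt a)^k$. On this event the link gains at least $\rho/(2k)-\rho/(4k)=\rho/(4k)\ge2$, so it is used. This proves the first claim.

For the second claim, $\mathbb E|X(a)|\le k\sqrt a$, and (3) gives $\Pr\{|X(a)|\le2r\}\le Cr^ka^{-k/2}$. Thus
$$\mathbb E\big[\,|X(a)|\,\mathbf 1\{|X(a)|\le2r\}\big]\le C\min\{\sqrt a,\ r^{k+1}a^{-k/2}\}.$$
Averaging over $a$ completes the proof. ∎

## C Proof of Lemma 2

Let $|y|>8kr$. Some coordinate satisfies $|y_i|>8r$; by symmetry, assume $y_i>8r$. It suffices to give an injection $z\mapsto z'$ from $\{|z|\le r\}$ to $\{r<|z'|\le7r\}$ such that $\mu(z'-y)\ge\mu(z-y)$.

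For $f$, take $z'=z+4re_i$, whose norm lies in $[3r,5r]$. This preserves parities and decreases $|z_i-y_i|$. Hence $\Pr\{X(a)=z'-y\}\ge\Pr\{X(a)=z-y\}$ for every $a$.

For an isotropic law with $k\ge2$, fix $l\ne i$. Take $z'=z+3re_i+3re_l$ if $z_l\ge y_l$, and $z'=z+3re_i-3re_l$ otherwise. The map is injective, since the sign of $z'_l-y_l$ tells which case was used. Moreover $|z'-y|=|z-y|$ and $5r\le|z'|\le7r$. ∎

## D Proofs of Lemmas 4 and 5

*Lemma 4.* The first claim holds because the entries of $\alpha$ are at most $2$ in absolute value.

Assume that $\delta(x,\zeta)>2\rho+2$. All coordinates of $x$ and of $x+\zeta$ then exceed $\rho$ in absolute value. So $x$ and $x'$ have the same sign vector $\sigma'$, and $x+\zeta$ and $x'+\zeta$ have the same sign vector $\sigma$. For $z\in\{x,x'\}$,
$$|z+\zeta|-|z|=\langle\sigma-\sigma',z\rangle+\langle\sigma,\zeta\rangle.$$
If $\sigma=\sigma'$, the two values are equal. Otherwise $\sigma-\sigma'\in\mathcal A$, so the value at $x$ exceeds $2\rho+2$ in absolute value, while the two values differ by at most $2\rho$. They then have the same sign, and both exceed $2$ in absolute value. In either case the decision is the same. ∎

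*Lemma 5.* Fix the sequence $(\zeta_t)$. Call a starting point *bad* if the event of the lemma holds for it. Partition $\{0,\dots,2^n-1\}^k$ into cubes of side $b$, where $b$ is a power of two with $r/(16k)<b\le r/(8k)$.

Let $x_0$ and $x_0'$ be bad points of the same cube, with hitting times $\tau\le\tau'$. They are at distance at most $r/8$. For $t<\tau$ we have $\delta_t>r>r/4+2$. By Lemma 4, the two walks take the same decisions before time $\tau$. It follows that $\delta'_\tau\le\eta r+r/4\le r$, so $\tau'=\tau$.

Thus all bad points of a cube share the time $\tau$ and the displacement $z=x_{\tau-1}-x_0$. They lie in the union of the $|\mathcal A||\mathcal B|$ slabs
$$|\langle\alpha,x_0+z\rangle+\langle\beta,\zeta_\tau\rangle|\le\eta r.$$
Since $\alpha$ is a nonzero integer vector, each slab contains at most $3\eta r\,b^{k-1}$ points of the cube. The proportion of bad points is therefore at most $48k|\mathcal A||\mathcal B|\,\eta$. ∎

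## E Proof of Lemma 6

We run one walk for each reachable index, all drawing their links from a common pool of size $O(m)$. The resulting values $V$ have distinct subset sums, and we bound the entropy of a random subset sum. All $o(1)$ terms are uniform in $\nu$, as $m\to\infty$.

**Step 1: boxes.** Let $K=2^k$. The set $S(x)$ is defined by the $K$ inequalities
$$\langle\sigma,\zeta\rangle\le|x|-2-\langle\sigma,x\rangle,\qquad\sigma\in\{\pm1\}^k.$$
For each $\sigma$, scan the values of $\langle\sigma,\zeta\rangle$ on the support of $\nu$ in increasing order. Start a new group whenever the mass of the current one would exceed $m^{-2}$. Each group is a single value or has mass at most $m^{-2}$. Two consecutive groups have total mass greater than $m^{-2}$, so there are at most $2m^2+1$ groups. Let $\ell=\lceil\log_2(3m^2)\rceil$, and let $\iota(\zeta)\in[2^\ell]^K$ list the $K$ groups of $\zeta$.

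Let $S^\circ(x)$ be the set of $\zeta$ whose $K$ groups satisfy their inequalities entirely. For each $\sigma$, at most one group is split by the inequality, and that group is not a single value. Hence
$$S^\circ(x)\subseteq S(x),\qquad\nu\big(S(x)\setminus S^\circ(x)\big)\le Km^{-2}.$$

A *dyadic box* is a product of dyadic intervals. Let $\Lambda=(\ell+1)^K$, so that every point of $[2^\ell]^K$ lies in exactly $\Lambda$ dyadic boxes. The set $S^\circ(x)$ is the preimage under $\iota$ of a product of initial segments. We fix a partition $\mathcal D(x)$ of this product into at most $\Lambda$ dyadic boxes.

**Step 2: common pools.** Run the reduced walk in continuous time during $[0,L]$, where $L=2m$, with each link $\zeta$ arriving at rate $\nu(\zeta)$. For a dyadic box $Q$, let $e_Q(u)$ be the time spent before $u$ at positions $x$ with $Q\in\mathcal D(x)$. Let $h=L/(\Lambda\ln m)$. Call $Q$ *young* while $e_Q<h$, and *old* afterwards. Since $\sum_Qe_Q(L)\le\Lambda L$, at most $\Lambda^2\ln m$ boxes become old.

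Give each $\zeta$ three independent Poisson clocks of rate $\nu(\zeta)$. When the walk is at $x$, exactly one of them runs:

- clock 0, if $\zeta\notin S^\circ(x)$;
- clock 1, if $\iota(\zeta)$ lies in a young box of $\mathcal D(x)$;
- clock 2, if $\iota(\zeta)$ lies in an old box of $\mathcal D(x)$.

The link $\zeta$ arrives when its running clock rings. By the memoryless property, this produces a walk with the correct law. At time $u$, clocks 1 and 2 of $\zeta$ read, respectively,
$$\sum_{Q\ni\iota(\zeta)}\min\{e_Q(u),h\}\le\frac L{\ln m}\qquad\text{and}\qquad\sum_{Q\ni\iota(\zeta)}(e_Q(u)-h)_+.\tag{9}$$

Let $P_i$ be the set of pairs $(\zeta,y)$ such that clock $i$ of $\zeta$ rings at reading $y$. Here we take $y\le L$ for $i=0,2$, and $y\le L/\ln m$ for $i=1$. Every arrival during $[0,L]$ comes from one of these three pools. Their sizes are Poisson variables, so with probability $1-o(1)$,
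$$|P_0|\le4m,\qquad|P_2|\le4m,\qquad|P_1|\le4m/\ln m.\tag{10}$$

Suppose that $N_0$ indices are $m$-reachable. For each of them, run a walk from its starting point, using *the same clocks*, reset to reading $0$. The run of index $j$ *succeeds* if it contains a $j$-relation and no arrival falls in $S(x)\setminus S^\circ(x)$, where $x$ is the current position.

There are at least $m$ arrivals with probability $1-o(1)$. An arrival in $S(x)\setminus S^\circ(x)$ occurs with probability at most $KL/m^2$. So each run succeeds with probability at least $1/4-o(1)$. By averaging, we can fix the clocks so that (10) holds and at least $N_0/8$ runs succeed.

Choose one relation in each successful run. Keep a set $I$ of at least $cN_0$ indices whose relations share the same $(\alpha,\beta,\beta')$. If $|I|>m^2$, keep only $m^2$ of them. Let $N=|I|$.

In a successful run, the walk uses exactly the arrivals of clocks 1 and 2. So, for $j\in I$, the value in (8) splits as $V_j=V_j^0+V_j^1+V_j^2$, where:

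- $V_j^0=\langle\beta',\zeta_t\rangle-\langle\beta,\zeta_s\rangle$ involves two elements of the pools;
- $V_j^1$ is the sum of $\langle\alpha,\zeta\rangle$ over a subset of $P_1$;
- $V_j^2$ is the sum of $\langle\alpha,\zeta\rangle$ over a subset of $P_2$.

Let $Y$ be the $N\times|P_2|$ matrix whose rows are the indicators of these last subsets.

**Step 3: the matrix $Y$ has small singular values.** Fix a run and a time $u$. In the second sum of (9), only old boxes contribute. Cutting along their faces splits $[2^\ell]^K$ into at most $(2\Lambda^2\ln m+1)^K$ products of intervals, on each of which that sum is constant.

Map $(\zeta,y)\in P_2$ to the point of $[2^\ell]^{K+1}$ formed by $\iota(\zeta)$ and the rank of $y$ in $P_2$. The elements of $P_2$ that have arrived by time $u$ are those for which $y$ is at most the reading in (9). They are therefore the elements lying in a disjoint union of at most $(2\Lambda^2\ln m+1)^K$ products of intervals. Each such product is a disjoint union of at most $(2\ell)^{K+1}$ dyadic boxes.

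Each row of $Y$ is the difference of the indicators of two such sets, taken at two times of the same run. Hence $Y=UW$, where $W$ is the incidence matrix between the dyadic boxes of $[2^\ell]^{K+1}$ and the elements of $P_2$. The entries of $U$ lie in $\{0,\pm1\}$, and each row of $U$ has at most $(\ln m)^C$ nonzero entries. Each column of $W$ has $(\ell+1)^{K+1}$ ones.

The sum of the singular values of a product is at most the product of the Frobenius norms. So the singular values $\omega_i$ of $Y$ satisfy
$$\sum_i\omega_i\le\|U\|_F\|W\|_F\le(\ln m)^C\sqrt{Nm}.\tag{11}$$

**Step 4: entropy.** Let $\chi=(\chi_j)_{j\in I}$ be independent fair bits, and let $H$ denote entropy in nats. By (8), $0<|V_{j'}|\le|V_j|/2$ whenever $j'>j$. Hence $\sum_j\chi_jV_j$ determines $\chi$. Since $Y^{\mathsf T}\chi$ determines $\sum_j\chi_jV_j^2$, we get
$$N\ln2\le H\Big(\sum_j\chi_jV_j^0\Big)+H\Big(\sum_j\chi_jV_j^1\Big)+H(Y^{\mathsf T}\chi).$$

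The first sum is determined by two multisets of size at most $N$, taken from at most $10m$ pool elements. Its entropy is at most $2\ln\binom{N+10m}{10m}\le Cm\ln(2+N/m)$.

The second sum is determined by $|P_1|$ integers in $[0,N]$. By (10), and since $N\le m^2$, its entropy is at most $Cm$.

For the third term, add to the integer vector $Y^{\mathsf T}\chi$ an independent uniform point of the unit cube. The result has differential entropy $H(Y^{\mathsf T}\chi)$ and covariance $Y^{\mathsf T}Y/4+\mathrm{Id}/12$. The Gaussian law maximizes entropy for a given covariance. Pad the list of singular values with zeros up to length $4m$. Then concavity and (11) give
$$H(Y^{\mathsf T}\chi)\le\sum_{i=1}^{4m}\ln(3+3\omega_i)\le4m\ln\Big(3+(\ln m)^C\sqrt{N/m}\Big).$$

Altogether, $N/m\le C\big(\ln\ln m+\ln(2+N/m)\big)$, which implies $N\le Cm\ln\ln m$. For large $m$ this is less than $m^2$, so $I$ was not truncated. Therefore $N_0\le N/c\le Cm\ln\ln m$. ∎
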